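\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\dist}{\operatorname{dist}}

\title[Local maximal operators: a short proof]{A short proof of the fractional Sobolev bound for local maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Local maximal operator, fractional Sobolev space, Besov space}
\subjclass[2020]{42B25, 46E35}

\begin{abstract}
We give a short proof of the theorem of Luiro and V\"ah\"akangas that the local
maximal operator $M_G$ is bounded on $W^{s,p}(G)$ for every open set
$G\subsetneq\R^n$, $0<s<1$ and $1<p<\infty$. The proof consists of a translation,
Minkowski's inequality and one application of the Hardy--Littlewood maximal theorem.
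It yields an explicit constant and applies to a scale of intrinsic Besov spaces as well.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a nonempty proper open subset of $\R^n$. The local Hardy--Littlewood
maximal function of $f\in L^1_{\textup{loc}}(G)$ is
\[
M_Gf(x)=\sup_{0<r<\dist(x,\partial G)}\fint_{B(x,r)}\lvert f(y)\rvert\,dy\,,\qquad x\in G\,.
\]
The study of maximal functions in Sobolev spaces began with Kinnunen \cite{K}.
For $f\in W^{1,p}(G)$ and $p>1$, Kinnunen and Lindqvist \cite{KL} proved that
\begin{equation}\label{e.KL}
\lvert\nabla M_Gf\rvert\le 2M_G\lvert\nabla f\rvert\qquad\text{a.e. in }G\,;
\end{equation}
a simpler approach to the first order theory is due to Haj{\l}asz and Onninen \cite{HO}.
Fractional smoothness was treated by Korry \cite{Ko} in $\R^n$, and by Luiro \cite{L}
in the Triebel--Lizorkin spaces on $G$ that are defined by restriction.

On an irregular open set, the intrinsic space $W^{s,p}(G)$ can be larger than the space of
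restrictions. It is covered by the following theorem of Luiro and V\"ah\"akangas
\cite[Theorem 1.1]{LV}, which we state with the constant that our proof gives.
Throughout, $A=A(n,p)$ is the norm of the centred Hardy--Littlewood maximal operator
on $L^p(\R^n)$.

\begin{theorem}\label{t.main}
Suppose that $G$ is a nonempty proper open subset of $\R^n$, and that $0<s<1$ and $1<p<\infty$.
Then every $f\in L^p(G)$ satisfies
\begin{equation}\label{e.main}
\int_G\int_G\frac{\lvert M_Gf(x)-M_Gf(y)\rvert^p}{\lvert x-y\rvert^{n+sp}}\,dy\,dx
\le 2^{n+sp}A^p\int_G\int_G\frac{\lvert f(x)-f(y)\rvert^p}{\lvert x-y\rvert^{n+sp}}\,dy\,dx\,.
\end{equation}
Consequently, $M_G$ is bounded on $W^{s,p}(G)$.
\end{theorem}

The proof in \cite{LV}, which builds on \cite[Theorem 3.2]{L}, estimates the difference quotient
of $M_Gf$ at each pair $(x,y)$ by compositions of directional maximal operators in $\R^{2n}$.
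It distinguishes two cases according to the size of an optimal radius at $x$. In the harder case
it inserts averages over auxiliary balls, bounds from below the measure of their intersections
with $G$, and estimates two resulting terms. The same scheme is used in \cite{LV2}
for a more general theorem, involving Muckenhoupt weights and variable radii, which we do not address.
We know of no other proof of Theorem \ref{t.main} for arbitrary open sets.

Our proof stays in $\R^n$ and has no cases and no auxiliary balls. For $t>0$ we write
\begin{equation}\label{e.D}
D_tg(x)=\bigg(\int_{G\cap B(x,t)}\big(g(x)-g(y)\big)_+^p\,dy\bigg)^{1/p}\,,\qquad x\in G\,,
\end{equation}
and we show in Proposition \ref{p.pointwise} that, for $f\ge0$,
\[
D_t(M_Gf)\le M_G(D_{2t}f)\qquad\text{a.e. in }G\,.
\]
This is a counterpart of \eqref{e.KL} at a fixed scale, and Theorem \ref{t.main} follows from it
by integrating in $x$ and $t$.

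From \cite{LV} we keep the idea of comparing a ball $B(x,r)$ with a smaller ball $B(y,\rho)$ by
matching $x+rz$ with $y+\rho z$, $\lvert z\rvert<1$. There $\rho=(r-\lvert x-y\rvert)_+$.
The simplification comes from taking the single radius $\rho=(r-t)_+$ for all $y\in G\cap B(x,t)$,
and from integrating in $y$ before taking the supremum over $r$. The map $y\mapsto y+\rho z$ is
then a translation, and the integral in $y$ supplies the averaging for which the auxiliary balls
were needed. Passing to positive parts, as in \eqref{e.D}, is a familiar way to handle
suprema, for instance in the Efron--Stein inequality \cite[Chapter 3]{BLM}.

Section \ref{s.notation} fixes the notation and states the classical facts that we use.
Theorem~\ref{t.main} is proved in Section \ref{s.proof}, and Section \ref{s.application}
records a consequence for Besov spaces.

\section{Notation and preliminaries}\label{s.notation}

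\subsection*{Notation}
From now on, $G$ and $p$ are as in Theorem \ref{t.main}. Balls $B(x,r)$ are open, $\B=B(0,1)$,
the symbol $\fint$ denotes an integral average, and $a_+=\max\{a,0\}$. The function
$d(x)=\dist(x,\partial G)$ is positive and $1$-Lipschitz on $G$, and $B(x,d(x))\subset G$ for $x\in G$.
Elements of $L^p(G)$ are represented by finite Borel functions, and $\lVert\cdot\rVert_p$
is the norm of $L^p(G)$. The space $W^{s,p}(G)$ carries the norm
$\lVert g\rVert_p+\lvert g\rvert_{W^{s,p}(G)}$, where
\[
\lvert g\rvert_{W^{s,p}(G)}^p=\int_G\int_G\frac{\lvert g(x)-g(y)\rvert^p}{\lvert x-y\rvert^{n+sp}}\,dy\,dx\,.
\]
If $0\le g\in L^p(G)$, then $D_tg$ is measurable by Tonelli's theorem, and it belongs to $L^p(G)$
because $D_tg\le\lvert B(0,t)\rvert^{1/p}g$.

\subsection*{Maximal operators}
We need two classical facts about $f\in L^p(G)$, see \cite[I.1]{S}.
First, the lower semicontinuous function $M_Gf$ is at most the centred maximal function of the
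zero extension of $f$. Hence the Hardy--Littlewood maximal theorem gives
\begin{equation}\label{e.HL}
\lVert M_Gf\rVert_p\le A\lVert f\rVert_p\,.
\end{equation}
Second, for each $\rho\ge0$,
\begin{equation}\label{e.lower}
M_Gf(y)\ge\fint_{\B}\lvert f(y+\rho z)\rvert\,dz\qquad\text{for a.e. $y\in G$ with $d(y)>\rho$}\,.
\end{equation}
This holds by the definition of $M_G$ when $\rho>0$, and by Lebesgue's differentiation theorem
when $\rho=0$.

\section{The proof of Theorem \ref{t.main}}\label{s.proof}

The theorem rests on the following pointwise inequality.

\begin{proposition}\label{p.pointwise}
Let $0\le f\in L^p(G)$ and $t>0$. At every $x\in G$ where $M_Gf$ is finite,
\[
D_t(M_Gf)(x)\le M_G(D_{2t}f)(x)\,.
\]
\end{proposition}

We first deduce the theorem and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{t.main}]
Replacing $f$ by $\lvert f\rvert$ does not change $M_Gf$ and does not increase the right-hand side
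of \eqref{e.main}, so let $f\ge0$. Proposition \ref{p.pointwise} and \eqref{e.HL} give
\begin{equation}\label{e.scale}
\lVert D_t(M_Gf)\rVert_p\le A\lVert D_{2t}f\rVert_p\,,\qquad t>0\,.
\end{equation}
Put $\alpha=n+sp$, so that $\lvert x-y\rvert^{-\alpha}=\alpha\int_{\lvert x-y\rvert}^\infty t^{-\alpha-1}\,dt$.
By the symmetry in $x$ and $y$ and Tonelli's theorem, every $g\in L^p(G)$ satisfies
\[
\lvert g\rvert_{W^{s,p}(G)}^p
=2\int_G\int_G\frac{(g(x)-g(y))_+^p}{\lvert x-y\rvert^{\alpha}}\,dy\,dx
=2\alpha\int_0^\infty\lVert D_tg\rVert_p^p\,\frac{dt}{t^{\alpha+1}}\,.
\]
Using this for $g=M_Gf$ and for $g=f$, we obtain from \eqref{e.scale} that
\[
\lvert M_Gf\rvert_{W^{s,p}(G)}^p
\le 2\alpha A^p\int_0^\infty\lVert D_{2t}f\rVert_p^p\,\frac{dt}{t^{\alpha+1}}
=2^\alpha A^p\lvert f\rvert_{W^{s,p}(G)}^p\,.
\]
This is \eqref{e.main}. Together with \eqref{e.HL}, it gives the boundedness on $W^{s,p}(G)$.
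\end{proof}

\begin{proof}[Proof of Proposition \ref{p.pointwise}]
Fix $0<r<d(x)$ and write
\[
E=G\cap B(x,t)\,,\qquad \rho=(r-t)_+\,,\qquad a_r=\fint_{\B}f(x+rz)\,dz\,.
\]
Let $y\in E$ and $z\in\B$. Since $d(y)>0$ and $d(y)\ge d(x)-\lvert x-y\rvert>r-t$, we have
$d(y)>\rho$, and so $y+\rho z\in G$. Also,
$\lvert(y+\rho z)-(x+rz)\rvert\le\lvert y-x\rvert+(r-\rho)<2t$. Thus
\begin{equation}\label{e.inclusion}
E+\rho z\subset G\cap B(x+rz,2t)\,,\qquad z\in\B\,.
\end{equation}
By \eqref{e.lower}, almost every $y\in E$ satisfies
\[
\big(a_r-M_Gf(y)\big)_+\le\fint_{\B}\big(f(x+rz)-f(y+\rho z)\big)_+\,dz\,.
\]
We take the $L^p(E)$-norm in $y$. Minkowski's integral inequality, the translation $w=y+\rho z$
and the inclusion \eqref{e.inclusion} give
\begin{align*}
\bigg(\int_E\big(a_r-M_Gf(y)\big)_+^p\,dy\bigg)^{1/p}
&\le\fint_{\B}\bigg(\int_{E+\rho z}\big(f(x+rz)-f(w)\big)_+^p\,dw\bigg)^{1/p}dz\\
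&\le\fint_{\B}D_{2t}f(x+rz)\,dz\le M_G(D_{2t}f)(x)\,.
\end{align*}
Now let $r$ run through a sequence along which $a_r\to M_Gf(x)$, and apply Fatou's lemma.
\end{proof}

\section{Application to intrinsic Besov spaces}\label{s.application}

Inequality \eqref{e.scale} holds at each scale separately, so the scales can also be summed in
other ways. For $g\in L^p(G)$, $s>0$ and $0<q\le\infty$, put
\[
\omega(g,t)=\bigg(\frac1{t^n}\int_G\int_{G\cap B(x,t)}\lvert g(x)-g(y)\rvert^p\,dy\,dx\bigg)^{1/p}
\]
and
\[
\lvert g\rvert_{B^s_{p,q}(G)}=\big\lVert t^{-s}\omega(g,t)\big\rVert_{L^q((0,\infty),\,dt/t)}\,.
\]
This is one of several intrinsic definitions of a Besov seminorm on $G$. For $q=p$ and $s<1$ it is
a constant multiple of $\lvert g\rvert_{W^{s,p}(G)}$.

\begin{corollary}\label{c.besov}
Let $s>0$ and $0<q\le\infty$. Then every $f\in L^p(G)$ satisfies
\[
\lvert M_Gf\rvert_{B^s_{p,q}(G)}\le 2^{s+n/p}A\,\lvert f\rvert_{B^s_{p,q}(G)}\,.
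\]
\end{corollary}

\begin{proof}
As before, we may take $f\ge0$. By symmetry, $\omega(g,t)^p=2t^{-n}\lVert D_tg\rVert_p^p$.
Hence \eqref{e.scale} says that $\omega(M_Gf,t)\le2^{n/p}A\,\omega(f,2t)$.
Multiply by $t^{-s}$ and take the $L^q(dt/t)$-quasinorm of both sides.
\end{proof}

\end{document}
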